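# Measuring correlations of cold-atom systems at the Heisenberg limit with interacting quantum probes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Impurity qubits can measure density correlations of a quantum gas through their dephasing, but this signal is limited by shot noise and arises from exciting the gas. We show that $k$ mutually interacting probes, each coupled to the density at one site, convert the $k$-point correlation function into an energy splitting. For a gapped ground state, a single sample then yields the correlation to accuracy $\varepsilon$ and is returned with error $\delta$. At weak coupling $\eta$ this takes a time of order $W^{k-1}/(\eta^k\varepsilon)$, where $W$ is the local energy scale, up to logarithmic factors that contain all dependence on $\delta$. The host Hamiltonian need not be known, controlled or reversed. We prove a matching lower bound that allows arbitrary entanglement and feedback among the probes. We apply the results to the Bose-Hubbard insulator without an occupation cutoff, and extend single-sample measurement of two-point correlations to gapless and thermal states.

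## I. Introduction

Density correlations distinguish states of quantum matter whose mean densities coincide. In optical lattices they are usually obtained from noise in time-of-flight images or from site-resolved snapshots [1]. Each image consumes the sample, and an accuracy $\varepsilon$ requires of order $\varepsilon^{-2}$ images.

Impurity qubits promise a gentler measurement. Elliott and Johnson related their dephasing to moments of the density [2]. Streif, Buchleitner, Jaksch and Mur-Petit showed that the initial curvature of a two-probe coherence gives the two-point density correlation [3]. Related schemes reach time-dependent and higher-order correlations [4–6], and Dong *et al.* recently classified the correlators accessible to entangled probes [7].

These works establish what probes can see. To our knowledge they leave open how fast, and with how little disturbance, an equal-time correlation can be measured. Consider the protocol of Ref. [3] applied to a ground state, with coupling $\eta$ to $n=n_1+n_2$ for a short time $t$. To leading order in $t$, the real part of the coherence is $1-\eta^2t^2\langle n^2\rangle/2$ and its single-shot variance is $\eta^2t^2\langle n^2\rangle$. Finding $\langle n^2\rangle$ with standard error $\varepsilon$ therefore takes $4\langle n^2\rangle/(\eta t\varepsilon)^2$ runs. Each run excites the gas with probability $\eta^2t^2\mathrm{Var}(n)/2$, so the expected number of excitation events is

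$$
2\langle n^2\rangle\,\mathrm{Var}(n)/\varepsilon^2 . \tag{1}
$$

Weakening the coupling does not reduce this number.

With more access one can do better. Protective measurement reads an expectation value from one copy of a gapped state if the pointer couples directly to the observable [8,9]. Contact interactions, however, are linear in the density. State restoration and catalytic tomography handle general observables at the Heisenberg limit, that is, in a time proportional to $1/\varepsilon$. They use controlled evolution of the whole system or of a patch of it, including time reversal [10–12].

Here we reach that limit with contact-coupled probes alone, for correlations of any order, and determine the optimal dependence on the coupling. Section II describes the protocol and states the results. Section III applies them to both phases of the Bose-Hubbard model, and Sec. IV compares them with other methods. The proofs are in the appendices.

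## II. Probing protocol with interacting probes

We set $\hbar=1$. The host has Hamiltonian $H$, and $n_1,\dots,n_k$ are its commuting densities at $k\ge2$ sites. The target is

$$
C=\langle n_1n_2\cdots n_k\rangle .
$$

Translational invariance is not required. We place a qubit with Pauli operators $X_a,Y_a,Z_a$ at each site and take

$$
H_{\rm tot}=H+H_P+\lambda(t)V,\qquad 
H_P=\frac{\Omega}{2}\sum_{a<a'}(1-X_aX_{a'}),\qquad 
V=\sum_a Z_an_a , \tag{2}
$$

with $0\le\lambda\le\eta$. The term $V$ is the contact interaction of Ref. [3] with opposite couplings for the two qubit states. The additional resource is the Ising interaction $H_P$.

Suppose first that $H$ has a unique ground state $\psi$, with $H\psi=0$ and a gap of at least $\Delta$. We assume that for some energy $W\ge\Delta$ and some $b\ge1$,

$$
\|K^p\,n_a\,K^{-p-1}\|\le b^{p+1}(p!)^2,\qquad K=1+H/W,\qquad p=0,1,2,\dots \tag{3}
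$$

This says that a local density transfers energies of order $W$. We prove it for the Bose-Hubbard model in Appendix E. The experimenter needs to know only $\Delta$, $W$ and $b$.

We take $H$ and $n_a$ to be bounded, as on a finite lattice at fixed particle number, but Result 1 below does not depend on their norms. Unless stated otherwise, the constants $c$ and those implied by $O(\cdot)$ depend only on $k$ and $b$.

The ground states of $H_P$ are $|{\Uparrow}\rangle=|{+}\cdots{+}\rangle$ and $|{\Downarrow}\rangle=|{-}\cdots{-}\rangle$. Their combinations $|\Phi_\pm\rangle=(|{\Uparrow}\rangle\pm|{\Downarrow}\rangle)/\sqrt2$ have opposite values of the conserved parity $Z_1\cdots Z_k$. To tunnel from $|{\Uparrow}\rangle$ to $|{\Downarrow}\rangle$ every probe must flip, and flipping probe $a$ applies $n_a$ to the host. This is the mechanism of perturbative gadgets [13]. As shown in Appendix B, it splits the two parity levels by

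$$
D(\lambda,\Omega)=\gamma_k\frac{\lambda^k}{\Omega^{k-1}}\left[F(1/\Omega)+O(\lambda^2)\right],\qquad
\gamma_k=\frac{2k(-1)^{k-1}}{(k-1)!}, \tag{4}
$$

as $\lambda\to0$ for a fixed host and fixed $\Omega$. Here

$$
F(x)=\frac1{k!}\sum_{\pi}\Big\langle n_{\pi(k)}\frac{1}{1+xH/d_{k-1}}\,n_{\pi(k-1)}\cdots\frac{1}{1+xH/d_1}\,n_{\pi(1)}\Big\rangle, \tag{5}
$$

where $\pi$ runs over permutations and $d_j=j(k-j)$. In particular, $F(0)=C$.

One run of the protocol has three steps.

1. Prepare the probes in the product state $|{\Uparrow}\rangle$.
2. Raise the coupling as $\lambda/(1+e^{-s/\tau})$ for $|s|\le(M+1)\tau$, where $\tau=4M/\Delta$ and $M$ is a positive integer. Hold it at $\lambda$ for a time $t$, then lower it with the mirrored profile.
3. Measure either $X_1$ or $Y_1Z_2\cdots Z_k$, using single-qubit measurements.

Up to an error exponentially small in $M$, the host ends in $\psi$ and the coherence function is

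$$
\zeta(t)=\langle X_1\rangle+i\langle Y_1Z_2\cdots Z_k\rangle=e^{i(Dt+\vartheta_0)}, \tag{6}
$$

with $\vartheta_0$ independent of $t$. The signal does not decay, so $D$ can be found by multiscale Ramsey estimation [14].

We remove the bias in Eq. (4) by Richardson extrapolation. For $i,l=1,\dots,m$, we measure $D$ at $\lambda_i=gi/m$ and $\Omega_l=\Omega_*(m/l)^2$, and form

$$
\hat C=\frac1{\gamma_k}\sum_{i,l=1}^m w_iw_l\,\frac{\Omega_l^{k-1}}{\lambda_i^k}\,D(\lambda_i,\Omega_l),\qquad
w_l=\frac{2(-1)^{l-1}(m!)^2}{(m-l)!\,(m+l)!}. \tag{7}
$$

**Result 1 (Appendices A and B).** *Let $0<\varepsilon,\delta<1/2$, and put*

$$
g=\min\Big\{\eta,\frac{\sqrt{\Delta W}}{40kb}\Big\},\qquad \Lambda=\ln\frac{W}{g\varepsilon\delta}.
$$

*There are choices $m,M=O(\Lambda)$ and $\Omega_l=O(W\Lambda^{2k})$ for which $O(\Lambda^4)$ runs on one sample give $|\hat C-C|\le\varepsilon$ with probability at least $1-\delta$. The final state of the host is within trace distance $\delta$ of $\psi$. The total duration of the runs is*

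$$
T\le c\,\frac{W^{k-1}}{g^k\,\varepsilon}\,\Lambda^{2k^2-k+3}. \tag{8}
$$

To see whether a different protocol could be faster, we allow an arbitrary quantum apparatus with unlimited internal control, including intermediate measurements and feedback. It accesses the host only through a coupling $\sum_aG_a(t)\otimes n_a$ with $\|G_a(t)\|\le\eta$. It may use and destroy any number of samples, in sequence or in parallel, provided the intervals during which each sample may be coupled are fixed in advance.

**Result 2 (Appendix C).** *Let $b\ge3k+1$ and $\varepsilon\le\min\{2^{-k-3},(\eta/W)^{k-2}\}$. Suppose that such a protocol estimates $C$ within $\varepsilon$, with probability at least $2/3$, for every host with parameters $\Delta,W,b$. Then its coupling time, summed over samples, satisfies*

$$
T\ge c\,\frac{W^{k-1}}{\eta^k\,\varepsilon} \tag{9}
$$

*with $c>0$. If it uses one sample, its duration is also at least $c/(\Delta\varepsilon)$.*

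For $\eta\lesssim\sqrt{\Delta W}$ and $\varepsilon$ in this range, Eqs. (8) and (9) agree up to logarithms at every order $k$. For the two-point function of Ref. [3], the bounds agree at every coupling strength. The optimal single-sample time is then

$$
T_{\rm opt}\sim\frac1\varepsilon\left(\frac{W}{\eta^2}+\frac1\Delta\right), \tag{10}
$$

again up to logarithms.

For $k=2$, the gap can be dispensed with at the price of a longer measurement. Let the host be in any stationary state, pure or mixed, in finite or infinite volume. Define

$$
A_\pm=(n_1\pm n_2)^2-\langle(n_1\pm n_2)^2\rangle,\qquad
v(\kappa)=\max_\pm\ \kappa\!\int_0^\infty\! e^{-\kappa t}\,\mathrm{Re}\langle A_\pm(t)A_\pm\rangle\,dt . \tag{11}
$$

**Result 3 (Appendix D).** *Suppose that $n_a$, $[H,n_a]/\eta$ and $[H,[H,n_a]]/\eta^2$ are bounded. Let $0<\kappa\le\eta$, set $\Omega=\eta^2/\kappa$, and switch on $\lambda=\eta$ suddenly for a time $t$. The joint state is then within trace distance*

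$$
c'(1+\kappa t)\left[\sqrt{v(\kappa)}+\kappa/\eta\right] \tag{12}
$$

*of a product state in which the host is unchanged and $\zeta=e^{-4i\kappa Ct}$. The constant $c'$ depends only on the three bounds.*

Ramsey estimation of $C$ requires a number of runs and a total $\kappa T$ that are independent of $\kappa$, with $\kappa T$ of order $1/\varepsilon$ up to logarithms. One sample therefore suffices for any $\varepsilon$ and $\delta$ whenever $v(\kappa)\to0$ as $\kappa\to0$. This holds for every nondegenerate eigenstate and for every state in which the autocorrelations of $A_\pm$ decay.

## III. Application to the Bose-Hubbard model

We consider bosons on a lattice with at most $z$ neighbors per site,

$$
H_{\rm BH}=-J\sum_{\langle i,j\rangle}(a_i^\dagger a_j+a_j^\dagger a_i)+\frac U2\sum_jn_j(n_j-1)-\mu\sum_jn_j,\qquad J,U>0 .
$$

### A. Weak interactions: Superfluid phase

As in Ref. [3], we describe the infinite chain by Bogoliubov theory. With phonon operators $\hat d_q$, the density is

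$$
n_j=\bar\rho+\int_{-\pi}^{\pi}\!dq\,\sqrt{\frac{\bar\rho\,\epsilon_q}{2\pi\omega_q}}\,\big(\hat d_qe^{-iqj}+\mathrm{H.c.}\big),
$$

where $\epsilon_q=2J(1-\cos q)$ and $\omega_q=\sqrt{\epsilon_q(\epsilon_q+2U\bar\rho)}$.

Appendix D shows that Eq. (12) holds in this model, although $n_j$ is unbounded. At fixed model parameters, $v=O(\kappa^2|\ln\kappa|)$ in the ground state and $v=O(\kappa|\ln\kappa|)$ at nonzero temperature. We choose $\kappa$ so that $\sqrt v$ is of order $\varepsilon\delta$, up to logarithms. The two-point function is then measured on one sample, with disturbance $\delta$, in a time

$$
T\sim\frac1{\varepsilon^2\delta}\quad\text{(ground state)},\qquad 
T\sim\frac1{\varepsilon^3\delta^2}\quad\text{(thermal state)}, \tag{13}
$$

up to logarithms. We do not claim that these exponents are optimal. They show that the disturbance in Eq. (1) is avoidable even in the presence of arbitrarily soft phonons.

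### B. Strong interactions: Insulating phase

Here we treat the full model, with no occupation cutoff, on any finite lattice. By the insulating phase we mean that $H_{\rm BH}$ has a unique ground state among all particle numbers, with a gap of at least $\Delta$ that is independent of the lattice size. Appendix E proves Eq. (3) with

$$
W=U+zJ+|\mu|,\qquad b=512\,(W/U)^2 . \tag{14}
$$

Result 1 thus applies throughout this phase, in any dimension. The measurement time is independent of the lattice size, the atom number and the probe separation.

The origin of the finite-$\Omega$ bias is easy to see deep in the insulator. To lowest order in $J/U$, density fluctuations create particle-hole pairs of energy $U$. For neighboring sites at integer filling $\bar\rho$, Eqs. (4) and (5) give

$$
D\simeq-\frac{4\lambda^2}{\Omega}\left[\bar\rho^2-2\bar\rho(\bar\rho+1)\frac{J^2}{U^2}\,\frac{\Omega}{\Omega+U}\right].
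$$

A single setting underestimates the connected correlation by the factor $\Omega/(\Omega+U)$. Equation (7) removes this bias without knowledge of the excitation spectrum.

## IV. Discussion and Outlook

We have shown that contact-coupled probes can measure equal-time density correlations of any order on a single sample of a gapped ground state. Compared with Ref. [3], the time drops from at least $\varepsilon^{-2}$ to $\varepsilon^{-1}$, up to logarithms. The disturbance, which grows as $\varepsilon^{-2}$ in Eq. (1), can be made arbitrarily small at logarithmic cost.

The closest guarantee is that of Chen and King [11], extended to many observables and copies by Wada and Yoshioka [12]. It gives any observable of unit norm in a time $1/(\Delta\varepsilon)$, up to logarithms, using controlled forward and backward evolution and a block encoding of the observable. Equation (10) attains the same time for two-point functions once $\eta^2\gtrsim\Delta W$, with neither resource and with unbounded site occupations. At weaker coupling, Eq. (9) identifies a cost that has no counterpart in their model.

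Learning the host Hamiltonian through a local probe is another possible route. The algorithms of Ref. [15] require either a translation-invariant model and a time polynomial in $1/\varepsilon$, or fast control of every site.

Several of our tools are established. Adiabatic readout comes from protective measurement [8], and the benefit of smooth switching was analyzed by Schlosshauer [9]. Ramsey readout of a probe attached to an adiabatic simulator appears in Ref. [16], and $H_P$ is the gadget of Jordan and Farhi [13]. The proofs adapt superadiabatic iteration [17], the overlap method for lower bounds [18], and the regularization used in gapless adiabatic theorems [19]. Our contributions are the protocol, its size-independent error bounds, and the matching limit on all contact-coupled probes.

Experimentally, the main demands are an Ising interaction between the probes that exceeds $W$, and probe coherence throughout the longest run. Our constants and logarithmic exponents are large and have not been optimized, so Eq. (8) is a statement about scaling. The lower bound refers to the worst-case host, and particular models may be easier.

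Two questions remain open. One is the optimal time for $k\ge3$ when $\eta\gg\sqrt{\Delta W}$, and the other is the optimal time without a gap. Since Result 1 uses only the gap, commutativity and Eq. (3), it also applies to products of spin operators in gapped magnets that satisfy this condition.

## Appendix A: Dressed states and switching of the coupling

Let $\Omega\ge W$ and $H_0=H+H_P$. Fix the parity $\sigma=\pm$ and write $\psi_\sigma=\psi\otimes\Phi_\sigma$. Let $P$ project onto the ground space of $H_P$, and let $Q=1-P$. Since $k\ge2$, we have $PVP=0$.

For $\phi\perp\psi_\sigma$ in this parity sector, define

$$
\|\phi\|_*=\max\left\{\frac{\|H_0P\phi\|}{\Delta},\ \frac{\|H_0Q\phi\|}{\sqrt{\Delta W}}\right\}.
$$

Put $r=\sqrt{\Delta/W}\le1$ and $B=kb$. The gap, and the inequality $K\le H_0/W$ on the range of $Q$, give

$$
\|P\phi\|\le\|\phi\|_*,\qquad \|KP\phi\|\le2\|\phi\|_*,\qquad \|Q\phi\|\le\|KQ\phi\|\le r\|\phi\|_* .
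$$

Equation (3) with $p=0$ gives $\|V\xi\|\le B\|K\xi\|$ for every vector $\xi$.

**Dressed states.** Define

$$
e(\phi)=\langle\psi_\sigma|VQ\phi\rangle,\qquad \mathcal N(\phi)=[V-e(\phi)](\psi_\sigma+\phi).
$$

Then $\mathcal N(\phi)\perp\psi_\sigma$ and $|e(\phi)|\le Br\|\phi\|_*$. On the ball $\|\phi\|_*\le1$,

$$
\|P\mathcal N\|\le\|VQ\phi\|+|e|\,\|P\phi\|\le2Br,\qquad 
\|Q\mathcal N\|\le B(3+r)+Br^2\le5B .
$$

The same estimates give Lipschitz constants $3Br$ for $P\mathcal N$ and $B(2+r)+2Br^2\le5B$ for $Q\mathcal N$. Hence, in the norm $\|\cdot\|_*$, the map $\mathcal F=-H_0^{-1}\mathcal N$ has both size and Lipschitz constant at most $1/(4R)$ on the ball, where

$$
R=\sqrt{\Delta W}/(20B).
$$

For complex $|\lambda|\le R$, the equation $\phi=\lambda\mathcal F(\phi)$ therefore has a unique solution $\phi_\sigma(\lambda)$ in the ball. It is holomorphic, being a uniform limit of polynomial iterates, and $\|\phi_\sigma\|_*\le1/4$. The equation says that $\psi_\sigma+\phi_\sigma$ is an eigenvector of $H_0+\lambda V$ with eigenvalue

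$$
E_\sigma(\lambda)=\lambda e(\phi_\sigma),\qquad |E_\sigma|\le RBr=\Delta/20 . \tag{A1}
$$

**Switching.** Let $0<\lambda\le R$ and $\lambda(s)=\lambda/(1+e^{-s/\tau})$. On the strip $|\mathrm{Im}\,s|\le\tau$ we have $\mathrm{Re}\,e^{-s/\tau}>0$, so $\lambda(s)$ is holomorphic there and $|\lambda(s)|\le R$. Define

$$
\phi_0=0,\qquad \phi_{j+1}=\lambda(s)\mathcal F(\phi_j)+iH_0^{-1}\dot\phi_j .
$$

At each step we reduce the half-width of the strip by $\tau/M=4/\Delta$. By Cauchy's estimate, $H_0^{-1}\partial_s$ has norm at most $1/4$ from one strip to the next. The iterates thus stay in the ball, and successive differences at least halve. On the real axis, $\|\phi_M-\phi_{M-1}\|_*\le2^{-M-1}$.

Put $\phi=\phi_{M-1}$ and $\xi=\psi_\sigma+\phi$. The recursion gives

$$
i\dot\xi=[H_0+\lambda(s)V-\lambda(s)e(\phi)]\,\xi+\varrho,\qquad \varrho=H_0(\phi_M-\phi_{M-1}),
$$

with $\|\varrho\|\le W2^{-M}$. Multiplying $\xi$ by $\exp[-i\int\lambda e\,ds]$ removes the scalar term. Because $\|\xi\|\ge1$, the resulting vector obeys the Schrödinger equation with a residual of at most $\|\varrho\|$ times its own norm. By Gronwall's inequality, it follows the exact evolution over the ramp up to an error

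$$
\delta_0=O\big(M^2\,2^{-M}\,W/\Delta\big). \tag{A2}
$$

It remains to identify the endpoints. On the discs of radius $\tau$ around $s=\pm(M+1)\tau$, the coupling differs by at most $Re^{-M}$ from its limit, which is $\lambda$ or $0$. Let $\nu_j$ be the supremum of the $\|\cdot\|_*$ distance between $\phi_j$ and the corresponding static solution, on discs shrinking as above. Then $\nu_0\le1/4$ and $\nu_{j+1}\le\nu_j/2+e^{-M}/4$, so $\nu_{M-1}\le2^{-M}$.

The ramp therefore maps $\psi_\sigma$ to the normalized dressed eigenvector, up to a phase and an error $O(\delta_0)$. The same argument with $\lambda(-s)$ covers the downward ramp. During the hold, the eigenvector acquires exactly the phase $e^{-iE_\sigma t}$.

Set $D=E_+-E_-$. Up to a global phase and an error $O(\delta_0)$ that is uniform in $t$, one run acts as

$$
\psi\otimes|{\Uparrow}\rangle\ \mapsto\ \psi\otimes\Big(\cos\frac\vartheta2\,|{\Uparrow}\rangle-i\sin\frac\vartheta2\,|{\Downarrow}\rangle\Big),\qquad\vartheta=Dt+\vartheta_0 . \tag{A3}
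$$

This gives Eq. (6).

## Appendix B: Bias and measurement time

**The splitting.** Let $\mathcal R(E)$ equal $(E-H_0)^{-1}$ on the orthogonal complement of $\psi_+$ and $\psi_-$, and zero on their span. For small $\lambda$, iterating the eigenvalue equation gives the convergent series

$$
E_\sigma=\sum_{p\ge2}\lambda^p\langle\psi_\sigma|V[\mathcal R(E_\sigma)V]^{p-1}|\psi_\sigma\rangle=f_{\rm d}(E_\sigma)+\sigma f_{\rm o}(E_\sigma).
$$

Here $f_{\rm d}$ and $f_{\rm o}$ are the diagonal and off-diagonal elements in the basis $\psi\otimes|{\Uparrow}\rangle$, $\psi\otimes|{\Downarrow}\rangle$.

Each factor $V$ flips one probe, so $f_{\rm o}=O(\lambda^k)$. At that order each probe flips exactly once, and the probe energy after $j$ flips is $d_j\Omega$. Since $E_\sigma$ and $f_{\rm d}'$ are $O(\lambda^2)$, subtracting the two equations yields $D=2f_{\rm o}(0)+O(\lambda^{k+2})$. With $\prod_{j=1}^{k-1}d_j=[(k-1)!]^2$, the coefficient of $\lambda^k$ is that of Eqs. (4) and (5).

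Conjugation by $X_1\cdots X_k$ reverses $V$ and multiplies the parity by $(-1)^k$. Hence $D(-\lambda)=(-1)^kD(\lambda)$, and

$$
\mathcal Y=\Omega^{k-1}D/(\gamma_k\lambda^k)
$$

is a holomorphic function of $\lambda^2$ that equals $F(1/\Omega)$ at $\lambda=0$. By Eq. (A1) and the maximum principle, $|\mathcal Y|\le\Omega^{k-1}\Delta/(10|\gamma_k|R^k)$ for $|\lambda|\le R$.

**Extrapolation.** The $w_l$ are the Lagrange weights for extrapolating to zero from the nodes $l^2$, and $|w_l|\le2$. For a real smooth function $f$, the interpolation remainder gives

$$
\Big|\sum_lw_lf(y\,l^2/m^2)-f(0)\Big|\le y^m\sup_{[0,y]}\frac{|f^{(m)}|}{m!}. \tag{B1}
$$

First apply this to $\mathcal Y$ with $y=g^2\le R^2/4$. Cauchy's estimate bounds the error by $3^{-m}\sup|\mathcal Y|$.

Next apply it to $F$. The $p$th derivative of $(1+xH/d_j)^{-1}$, divided by $p!$, is $(WK)^p$ times a contraction that commutes with $K$. Leibniz's rule produces at most $2^{m+k}$ terms per permutation, each containing $m$ such powers in total. In each term we move the powers of $K$ to the right using Eq. (3), until they act on $K\psi=\psi$. The leftmost density costs a factor $b$, and the others need Eq. (3) with $p\le m+k-1$. Thus, for all $x\ge0$,

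$$
\frac{|F^{(m)}(x)|}{m!}\le2^{m+k}W^m\,b\,\big\{b^{m+k}[(m+k-1)!]^2\big\}^{k-1}\le\big(c_1Wm^{2k-2}\big)^m
$$

for some $c_1(k,b)\ge1$. We choose $\Omega_*=2c_1Wm^{2k-2}$. Then Eq. (B1) with $y=1/\Omega_*$ gives an error of at most $2^{-m}$, and the largest Ising coupling is $\Omega_1=2c_1Wm^{2k}$.

Combining the two steps, the bias of Eq. (7) is at most

$$
2^{-m}+c\,m^{2k^2}(W/\Delta)^{k/2}\,3^{-m}.
$$

Since $W/\Delta\le(W/g)^2$, this is below $\varepsilon/2$ for some $m=O(\Lambda)$.

**Statistical error.** For $p\ge2$ we have $\sum_l|w_l|\,l^{-p}<4$. An error $\epsilon_D$ in each splitting therefore changes $\hat C$ by at most $16\epsilon_D(m/g)^k\Omega_1^{k-1}/|\gamma_k|$. This is at most $\varepsilon/2$ for a choice with

$$
\frac1{\epsilon_D}=O\left(m^{2k^2-k}\,\frac{W^{k-1}}{g^k\varepsilon}\right).
$$

Assume for the moment that Eq. (A3) is exact. For each of the $m^2$ settings, use the hold times $0$ and $t_j=2^j/\Delta$, $j=0,1,\dots$, stopping at the first $t_j\ge1/\epsilon_D$. There are $O(\Lambda)$ such times. By Hoeffding's inequality, $O(\Lambda)$ runs at each time determine all quadratures within $1/4$, with total failure probability at most $\delta/2$. All phases are then known within $\pi/8$.

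Subtracting the phase at $t=0$ gives $Dt_j$ modulo $2\pi$ within $\pi/4$. There is no ambiguity at $j=0$, because $|D|\le\Delta/10$. Each stage predicts the next phase within $\pi/2$, which selects the correct branch. The last stage gives $D$ within $\epsilon_D$.

**Total cost.** There are $O(\Lambda^4)$ runs. An ideal run returns $\psi$ exactly, so the errors (A2) add at most linearly in the joint state of the host and all probes used. Some $M=O(\Lambda)$ makes their sum smaller than $\delta/2$. This bounds both the disturbance and the additional failure probability.

Note that $1/\Delta\le W^{k-1}/g^k$. The holds last $O[m^2\Lambda(1/\epsilon_D+1/\Delta)]$ in total, and the ramps last $O(\Lambda^6/\Delta)$. Their sum obeys Eq. (8), which proves Result 1.

## Appendix C: Lower bound on the measurement time

**Two hosts.** Take $k$ particles, each with its own Hilbert space $\mathbb C|o\rangle\oplus\ell^2(\mathbb N)$ and Hamiltonian $h$. We set $h|o\rangle=0$. On the half-line $\ell^2(\mathbb N)$, $h$ has on-site energy $2W$ and hopping $W/2$, so its spectrum there is $[W,3W]$. The first site $|u\rangle$ has return amplitude

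$$
f(t)=\langle u|e^{-iht}|u\rangle=e^{-2iWt}\,\frac{2J_1(Wt)}{Wt},
$$

where $J_1$ is a Bessel function. This decays as $t^{-3/2}$, so $\int_0^\infty|f|\,dt=c_0/W$ with a numerical constant $c_0$.

Let $n_a$ be the occupation of the orbital $(|o\rangle+|u\rangle)/\sqrt2$ by particle $a$. With $|\mathbf o\rangle=|o\cdots o\rangle$ and $|\mathbf u\rangle=|u\cdots u\rangle$, define

$$
S=|\mathbf u\rangle\langle\mathbf o|-|\mathbf o\rangle\langle\mathbf u|,\qquad H_\theta=e^{\theta S}\Big(\sum_ah_a\Big)e^{-\theta S}.
$$

This host has gap $W\ge\Delta$. It satisfies Eq. (3) because $\|K\|\le3k+1$. Its ground state is $\cos\theta|\mathbf o\rangle+\sin\theta|\mathbf u\rangle$, so $C=2^{-k}(1+\sin2\theta)$.

Take $\theta=2^k\varepsilon\le1/8$. The values of $C$ for $\pm\theta$ differ by more than $2\varepsilon$, so the protocol distinguishes the two hosts with probability at least $2/3$. We represent measurements and feedback unitarily within the apparatus. The two final pure states must then have overlap of modulus at most $\sqrt8/3<19/20$.

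We rotate every sample by $e^{\mp\theta S}$, which does not affect the outcomes. Both hosts now have Hamiltonian $\sum_ah_a$ and initial state $|\mathbf o\rangle$. They differ only in the coupling operators $n_a^{\pm\theta}=e^{\mp\theta S}n_ae^{\pm\theta S}$. Denote the joint states by $\Psi_\pm(t)$.

**Excitations escape before they accumulate.** Fix a sample. For a set $I$ of particles and times $s_a\ge0$, define the partial bra

$$
\langle I,\mathbf s|=\bigotimes_{a\in I}\langle u|e^{-ih_as_a}.
$$

Let $y_p$ be the supremum of $\|\langle I,\mathbf s|\Psi_\pm(t)\rangle\|$ over $|I|=p$, $\mathbf s$, $t$ and the sign. Thus $y_0=1$ and $y_p\le1$.

For $p\ge1$, apply Duhamel's formula with the perturbation

$$
\sum_{a\in I}G_an_a+\sum_{a=1}^kG_a(n_a^{\pm\theta}-n_a).
$$

Under the remaining Hamiltonian, the particles in $I$ evolve freely and everything else evolves by a separate unitary. Propagation over a time $t'$ thus shifts each $s_a$ by $t'$ and otherwise preserves norms. There are three contributions.

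- The initial term vanishes, because $\langle u|e^{-ihs}|o\rangle=0$.
- We have $\langle u|e^{-ihs}n_a=f(s)(\langle o|+\langle u|)/2$. Each term of the first sum therefore contributes at most $\eta\,y_{p-1}\int_0^\infty|f|$.
- The operator $n_a^{\pm\theta}-n_a$ has norm at most $2\theta$ and range in $\mathrm{span}\{o,u\}^{\otimes k}$. On that space, $\langle I,\mathbf s|$ has norm at most $|f(s_{a'})|$ for any $a'\in I$. Each term of the second sum contributes at most $2\eta\theta\int_0^\infty|f|$.

With $x=kc_0\eta/W$, we obtain $y_p\le x(y_{p-1}+2\theta)$. We iterate this if $x\le1/2$, and use $y_p\le1$ otherwise. In both cases

$$
y_{k-1}\le(2x)^{k-1}+4x\theta\le c\,(\eta/W)^{k-1}, \tag{C1}
$$

where the last step uses $\varepsilon\le(\eta/W)^{k-2}$.

**Change of the overlap.** Let $\Pi=-S^2$, the projector onto the span of $|\mathbf o\rangle$ and $|\mathbf u\rangle$. Then $e^{\theta S}=1+S\sin\theta+\Pi(\cos\theta-1)$, and $\Pi n_a\Pi=\Pi/2$ for $k\ge2$. It follows that

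$$
n_a^\theta-n_a^{-\theta}=2\sin\theta\,[n_a,S]=\sin\theta\,\big(|\mathbf u_a\rangle\langle\mathbf o|-|\mathbf o_a\rangle\langle\mathbf u|+\mathrm{H.c.}\big),
$$

where the subscript $a$ exchanges $o$ and $u$ for particle $a$. Each of the four terms has a bra or a ket with at least $k-1$ particles in $|u\rangle$. Each coupled sample therefore contributes at most $4k\eta\theta\,y_{k-1}$ to $|\partial_t\langle\Psi_+|\Psi_-\rangle|$, and uncoupled samples contribute nothing.

The overlap starts at 1 and must change by more than $1/20$. Together with Eq. (C1), this proves Eq. (9).

**One sample.** The bound $c/(\Delta\varepsilon)$ is the standard two-level bound (cf. Ref. [11]). Replace $\sum_ah_a$ by $\Delta(1-|\mathbf o\rangle\langle\mathbf o|)$ and do not rotate the sample. The initial overlap is $\cos2\theta\ge31/32$. It changes at a rate of at most $\|H_\theta-H_{-\theta}\|\le2\Delta\theta$. Reaching $\sqrt8/3$ takes a time of at least $1/(80\Delta\theta)$, which completes the proof of Result 2.

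## Appendix D: Stationary states without a gap

Represent the state by a purification $\Psi$, or by its Gelfand-Naimark-Segal vector in infinite volume. The dynamics has a self-adjoint generator $L$ with $L\Psi=0$ and $[L,n_a]=[H,n_a]$.

In parity sector $\sigma$, use the probe basis $\Phi_\sigma$, $Z_1\Phi_\sigma$, and write $n=n_1+\sigma n_2$ and $A=A_\sigma$. The joint generator is

$$
\mathcal L=\begin{pmatrix}L&\eta n\\ \eta n&L+\Omega\end{pmatrix}.
$$

Set $\chi=\kappa(L+i\kappa)^{-1}A\Psi$. Then $L\chi=\kappa(A\Psi-i\chi)$ and $\|\chi\|\le\|A\Psi\|$. By the spectral theorem,

$$
\|\chi\|^2=\Big\langle A\Psi\Big|\frac{\kappa^2}{L^2+\kappa^2}\Big|A\Psi\Big\rangle=\kappa\int_0^\infty e^{-\kappa t}\,\mathrm{Re}\langle A(t)A\rangle\,dt\le v(\kappa). \tag{D1}
$$

Consider the trial vector $\Xi=(\xi_0,\xi_1)$ with

$$
\xi_0=\Psi+\chi,\qquad \xi_1=-\frac\eta\Omega\,n\xi_0+\frac\eta{\Omega^2}\,Ln\Psi .
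$$

Using $\kappa=\eta^2/\Omega$, direct multiplication gives

$$
(\mathcal L+\kappa\langle n^2\rangle)\,\Xi=
\begin{pmatrix}
-\kappa(A+i)\chi+(\kappa/\Omega)\,nLn\Psi\\[2pt]
-(\eta/\Omega)Ln\chi+(\eta/\Omega^2)L^2n\Psi+\kappa\langle n^2\rangle\xi_1
\end{pmatrix}.
$$

In this expression,

$$
Ln\Psi=[H,n]\Psi,\qquad L^2n\Psi=[H,[H,n]]\Psi,\qquad Ln\chi=[H,n]\chi+\kappa n(A\Psi-i\chi).
$$

With $\delta_1=\sqrt{v(\kappa)}+\kappa/\eta$, the residual thus has norm at most $c'\kappa\delta_1$, and $\|\Xi-(\Psi,0)\|\le c'\delta_1$. Consequently,

$$
\big\|e^{-i\mathcal Lt}(\Psi,0)-e^{i\kappa\langle n^2\rangle t}(\Psi,0)\big\|\le c'(2+\kappa t)\,\delta_1 .
$$

The values of $\langle n^2\rangle$ in the two sectors differ by $4C$. This proves Result 3. Errors from successive runs add as in Appendix B.

**Bogoliubov model.** Here $\Psi$ is the vacuum of a Fock space, which is doubled at nonzero temperature [20]. Let $n_q^{\rm th}$ be the thermal phonon occupation. Since $(\epsilon_q/\omega_q)(2n_q^{\rm th}+1)$ and $\omega_q$ are bounded, $n-\langle n\rangle$ and its commutators with $H$ are field operators with square-integrable coefficients.

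Vectors with finitely many quanta are analytic for $\mathcal L$, so $\mathcal L$ is essentially self-adjoint on them. Every vector in the estimates above has at most four quanta, and field operators are bounded on that subspace. The proof therefore carries over.

Let $G(t)$ be the connected autocorrelation of $n$, with spectral measure $\nu$. Wick's theorem gives

$$
\langle A(t)A\rangle=4\langle n\rangle^2G(t)+2G(t)^2 .
$$

The spectral measure in Eq. (D1) is thus $4\langle n\rangle^2\nu+2\,\nu*\nu$.

In the ground state, $\nu$ is supported on $\omega\ge0$ and has density $O(\omega)$ near zero, so the same holds for $\nu*\nu$. This gives $v=O(\kappa^2|\ln\kappa|)$.

At nonzero temperature, the density of $\nu$ is bounded apart from inverse-square-root singularities at the band edges $\pm\omega_\pi$. The density of $\nu*\nu$ is then $O(|\ln|\omega||)$ near zero. This gives $v=O(\kappa|\ln\kappa|)$.

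## Appendix E: Energy-transfer bound for the Bose-Hubbard model

Let $E_0$ be the ground energy, and let $H=H_{\rm BH}-E_0$ act in the particle-number sector of the ground state. This space is finite dimensional. The constants below do not depend on its dimension.

**One bilinear.** For a unit vector $\phi$, let $s^2=\max_j\langle n_j^2\rangle_\phi$, attained at site $j$. The terms of $H_{\rm BH}$ that do not involve $j$ sum to an operator bounded below by $E_0$, because that sum is the compression of $H_{\rm BH}$ to states with site $j$ empty. For the other terms we use $|\langle a_j^\dagger a_l+\mathrm{H.c.}\rangle|\le\langle n_j+n_l\rangle\le2s$. This gives

$$
\langle H\rangle_\phi\ge\frac U2s^2-2Ws\ge\frac U4s^2-\frac{4W^2}{U}.
$$

Hence $s^2\le16(W/U)^2\langle K\rangle_\phi$. Every bilinear $\mathsf B=a_i^\dagger a_l$ satisfies $\langle\mathsf B^\dagger\mathsf B\rangle_\phi\le2s^2$. For all $\phi$, therefore,

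$$
\|\mathsf B\phi\|^2\le\alpha\,\langle\phi|K|\phi\rangle,\qquad\alpha=32(W/U)^2 . \tag{E1}
$$

**Products of bilinears.** Call a product of $p$ bilinears a word of length $p$. The weight of a linear combination of words is the sum of the moduli of its coefficients.

The commutator of the hopping term with $\mathsf B$ consists of bilinears of total weight at most $2zJ$. For $i\ne l$, the commutator with the interaction is $\frac U2\{n_i-n_l,\mathsf B\}$, of weight $2U$, and for $i=l$ it vanishes. Thus, if $\mathsf w$ has length at most $p$, then $[K,\mathsf w]$ is a combination of words of length at most $p+1$ with weight at most $2p$.

Let $\beta_p=\max\|\mathsf wK^{-p}\|$ over words of length at most $p$, including the empty word. Then $\beta_0=1$ and $\beta_p\ge1$. Take such a word, and let $\phi=K^{-p-1}\xi$ with $\|\xi\|=1$. Equation (E1) gives

$$
\|\mathsf B\mathsf w\phi\|^2\le\alpha\|\mathsf w\phi\|\big(\|\mathsf wK\phi\|+\|[K,\mathsf w]\phi\|\big)\le\alpha\beta_p(\beta_p+2p\beta_{p+1}).
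$$

The right side therefore bounds $\beta_{p+1}^2$. Solving the quadratic inequality gives $\beta_{p+1}\le(2p\alpha+\sqrt\alpha)\beta_p$, and so $\beta_p\le(2\alpha)^pp!$.

The $j$-fold commutator $\mathrm{ad}_K^j(n_a)$ consists of words of length at most $j+1$, with weight at most $2^jj!$. Using $K^pn_a=\sum_j\binom pj\mathrm{ad}_K^j(n_a)K^{p-j}$, we find

$$
\|K^pn_aK^{-p-1}\|\le\sum_{j=0}^p\binom pj2^jj!\,(2\alpha)^{j+1}(j+1)!\le(16\alpha)^{p+1}(p!)^2 .
$$

This is Eq. (3) with the constants of Eq. (14).
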